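# Parity games with few priorities in near-quadratic time: a short proof of the Chatterjee–Henzinger–Loitzenbauer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Henzinger and Loitzenbauer showed that parity games with $n$ vertices and three priorities can be solved in time $O(n^{5/2})$, and gave a corresponding bound for up to $\sqrt n$ priorities. We give a short proof that assumes only positional determinacy. For three or more priorities, it consists of one lifting loop and one counting argument. It also gives stronger bounds: $O(n^2\log n)$ for three priorities, and $O(n^2\log^{\lfloor c/2\rfloor}n)$ for any fixed number $c$ of priorities.

## 1. Introduction

A *parity game* is played on a directed graph $(V,E)$ with $n$ vertices and $m\le n^2$ edges. Every vertex $v$ has at least one successor, an owner (Even or Odd), and a priority $p(v)\in\{0,\dots,c-1\}$. The owner of the current vertex chooses the next one. Even wins an infinite play if the highest priority seen infinitely often is even.

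The only fact about games that we assume is *positional determinacy* [7]: $V$ splits into two winning regions, and each player has one positional strategy that wins from every vertex of that player's region.

Put
$$\gamma(d)=\frac d3+\frac12-\frac4{d^2-1}\quad(d\text{ odd}),\qquad \gamma(d)=\frac d3+\frac12-\frac1{3d}-\frac4{d^2}\quad(d\text{ even}).$$

**Theorem 1** (Chatterjee, Henzinger and Loitzenbauer [5]). *In a parity game with $c\le\sqrt n$ priorities, the winning regions and winning strategies of both players can be computed in time $O(n^{1+\gamma(c+1)})$.*

For $c=2,3,4,5$, the exponent is $2,\ 5/2,\ 3,\ 10/3$.

### Previous results

Jurdziński's progress measure algorithm [11] takes time $O(mn)$ for $c=3$. The case $c=2$ of Theorem 1 is due to Chatterjee and Henzinger [4].

The proof in [5] refines Schewe's Big-Step algorithm [15]. It recurses on the number of priorities. Before each recursive call, it searches for small winning subgames, called dominions, by running Schewe's bounded version of Jurdziński's algorithm on a hierarchy of sparse graphs. It transfers traps and dominions between those graphs and the game, and balances the two costs by induction on $c$.

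After the quasi-polynomial algorithm of Calude et al. [2], lifting over universal trees [12, 8, 14] gave time $mn\log^{O(c)}n$ for fixed $c$. This implies Theorem 1 for fixed $c\ge5$, but not for dense graphs with $c\le4$. Polynomial bounds for unrestricted $c$ were announced in 2026; for example, Comin [6] states $O(m+n^{40}(c+1))$. Those bounds do not help for small $c$.

A 2014 preprint [13] announced $O(n^2)$ for $c=3$. I recall that it was withdrawn, but have not confirmed this. The later journal paper [5] does not list it among known results, and I do not treat it as established.

### What is new

**Theorem 2.** *Suppose all priorities lie in $\{0,\dots,2h\}$, where $1\le h\le n$. Put*
$$\ell=\lceil\log_2 2n\rceil,\qquad B=\binom{\ell+h+1}{h}\le(\ell+2)^h .$$
*Even's winning region and a positional winning strategy for her can be computed deterministically with $O(n^2B)$ operations on integers of $O(\log n+h)$ bits.*

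Thus the winning regions take time $O(n^2\log n)$ for three priorities, and $O(n^2\log^2 n)$ for four or five.

The algorithm is progress measure lifting over the tree of Jurdziński and Lazić [12], with two changes. First, we reverse Even's edges, so that every edge expresses an inequality between two labels. Second, we lift a label out of a subtree when too many of its lower neighbours have arrived there. This bounds the number of edges ever examined in that subtree. No dominions, recursion on subgames or balancing parameter are needed.

Several ingredients are borrowed, and we prove each in the form we use. Signatures and lifting come from [7, 11]. The tree and its median argument come from [12]. Raising a label because many predecessors are close to it is inspired by the incremental topological ordering algorithm of Bender, Fineman, Gilbert and Tarjan [1]. Charging one player's edges to their heads and the other's to their tails appears in [4].

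Sections 2–4 prove Theorem 2, and Section 5 deduces Theorem 1. The paper [5] also contains an independent theorem on Streett objectives in graphs. The appendix gives a condensed proof of that theorem by the original method.

## 2. The algorithm

### The tree

Each node of the ordered tree $T$ has a type $(i,j)$ and *capacity* $2^i$.

- The root has type $(\ell,h)$.
- A node of type $(i,0)$ is a leaf.
- A node of type $(i,j)$ with $j\ge1$ has left, middle and right children, of types $(i-1,j)$, $(i,j-1)$ and $(i-1,j)$. If $i=0$, it has only the middle child.

The total capacity $C(i,j)$ of a subtree of type $(i,j)$ satisfies $C(i,0)=2^i$ and
$$C(i,j)=2^i+2C(i-1,j)+C(i,j-1),\qquad C(-1,j)=0.$$
By induction and Pascal's rule, $C(i,j)\le2^i\bigl(2\binom{i+j+1}{j}-1\bigr)$. Hence
$$|T|\le\sum_{I\in T}\operatorname{cap}(I)\le 8nB. \tag{1}$$

The *positions* are the leaves from left to right, followed by one extra position $\top$. A node *contains* the leaves of its subtree. No node contains $\top$.

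A *$j$-block* is a topmost node whose type has second coordinate $j$. The $j$-blocks partition the leaves into intervals, which we number from left to right. For a priority $p$, let $[t]_p$ be the number of the $\lfloor p/2\rfloor$-block containing the leaf $t$, and put $[\top]_p=\infty$. Then $[t]_p$ is nondecreasing in $t$. The partitions get coarser as $j$ grows, so
$$[s]_p\ge[t]_p\ \Longrightarrow\ [s]_q\ge[t]_q\qquad\text{for }q\ge p. \tag{2}$$

For three priorities, $h=1$. The leaves are then $1,\dots,2^{\ell+1}-1$, with capacities $1,2,1,4,1,2,1,\dots$, and the inner nodes are open dyadic intervals. For a leaf $t$ we have $[t]_0=[t]_1=t$ and $[t]_2=1$.

### The tokens

Each vertex $v$ has two *tokens*, $v$ and $v'$. Think of $v'$ as tracking the successor preferred by the owner of $v$. Each edge $v\to u$ gives one *arc* between tokens:
$$v'\prec u\quad\text{if Even owns }v,\qquad\qquad u\prec v'\quad\text{if Odd owns }v.$$
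We do not take the transitive closure of $\prec$.

The tokens form three layers. Even's primed tokens are the bottom layer, the unprimed tokens are the middle layer, and Odd's primed tokens are the top layer. If $a\prec b$, then $b$ is one layer above $a$.

A *placement* $x$ assigns a position to each token. A node contains a token if it contains that token's position. A token $b$ is *unstable* if at least one of the following holds, and *stable* otherwise.

- **(R1)** $x(a)>x(b)$ for some $a\prec b$.
- **(R2)** $b=v'$ is in the bottom layer, and $x(u)>x(v')$ for every successor $u$ of $v$.
- **(R3)** $b=v$ is in the middle layer, and $[x(v)]_p<[x(v')]_p+(p\bmod2)$, where $p=p(v)$.
- **(R4)** Some node $I$ contains $b$ and more than $\operatorname{cap}(I)$ tokens $a\prec b$.

> **Algorithm.** Put all tokens on the first leaf. While there is an unstable token, choose one in the highest possible layer and move it one position to the right. Output $\{v\in V:x(v)\ne\top\}$.

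Tokens at $\top$ are stable, so every move is possible and the algorithm terminates.

## 3. Correctness

Let $W$ be Even's winning region. We first construct a placement that the algorithm never overtakes. It is used only in the proof.

**Lemma 3.** *There is a placement $y$, with $y(v)\ne\top$ for all $v\in W$, such that:*

*(a) $y(v')$ is the minimum of $y(u)$ over the successors $u$ of $v$ if Even owns $v$, and the maximum if Odd does;*

*(b) $[y(v)]_p\ge[y(v')]_p+(p\bmod 2)$ for every vertex $v$, where $p=p(v)$;*

*(c) every node $I$ contains at most $\operatorname{cap}(I)$ tokens.*

*Proof.* Fix a positional strategy $\sigma$ that wins for Even from all of $W$. For $v\in W$ and $1\le j\le h$, consider the plays from $v$ that follow $\sigma$. Let $\mu_j(v)$ be the largest number of visits such a play makes to priority $2j-1$ before any visit to a higher priority. This number is at most $n$. Otherwise a vertex of priority $2j-1$ repeats, and Odd wins by repeating that cycle forever.

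The *signature* of $v\in W$ is $\mu(v)=(\mu_h(v),\dots,\mu_1(v))$. Order signatures lexicographically, and put $\mu(v)=\infty$ for $v\notin W$. For every vertex $v$, define $\mu(v')$ as the minimum or maximum of its successors' signatures, as in (a).

Let $v\in W$ have priority $p$. Write $\mu|_p$ for the prefix of a signature formed by the coordinates $j$ with $2j-1\ge p$, that is, with $j>\lfloor p/2\rfloor$. Suppose the move $v\to u$ is allowed by $\sigma$, so that $u\in W$. Prefixing $v$ to plays from $u$ shows that $\mu_j(v)\ge\mu_j(u)$ on these coordinates, strictly if $2j-1=p$. Some allowed move has $\mu(u)\ge\mu(v')$. Hence $\mu(v')$ is finite and
$$\mu(v)|_p\ge\mu(v')|_p,\quad\text{strictly if $p$ is odd}. \tag{3}$$

Place the tokens of signature $\infty$ at $\top$, and send the others down from the root. An inner node of type $(i,j)$ takes a median of the values $\mu_j$ of the tokens it receives. It sends those with smaller, equal and larger values to its left, middle and right child, respectively.

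The root receives at most $2n\le2^\ell$ tokens, and an outer child receives at most half of its parent's tokens. So a node of type $(i,j)$ receives at most $2^i$ tokens, and needs no outer child when $i=0$. This defines $y$ and proves (c).

Tokens with equal signatures stay together. Tokens whose finite signatures first differ in coordinate $j$ separate at a node of some type $(i,j)$, with the smaller going further left. Thus $y$ orders the tokens exactly as $\mu$ does, which gives (a). On tokens with finite signatures, $[y]_p$ likewise gives the same order as $\mu|_p$. So (3) gives (b) for $v\in W$. For $v\notin W$, (b) holds because $y(v)=\top$. ∎

**Lemma 4.** *The algorithm outputs $W$. Even wins from $W$ by always moving to a successor $u$ whose final position $x(u)$ is least.*

*Proof.* We claim that $x\le y$ throughout the run. This holds initially, so it suffices to show that if $x\le y$ and $x(b)=y(b)$, then $b$ is stable.

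By (a), every $a\prec b$ satisfies
$$x(a)\le y(a)\le y(b)=x(b).$$
This excludes (R1). It also shows that any node containing $x(a)$ and $x(b)$ contains $y(a)$, so (c) excludes (R4). If $b=v'$ is in the bottom layer, then by (a) some successor $u$ has $x(u)\le y(u)=y(v')=x(v')$. This excludes (R2). If $b=v$ is in the middle layer, then (b) and $x(v')\le y(v')$ exclude (R3). The claim follows, so the output contains $W$.

Conversely, start a play at an output vertex, and let Even use the stated strategy. All tokens are stable at the end of the run. So every move $v\to u$ of the play has $x(u)\le x(v')$: by (R1) if Odd moves, and by (R2) if Even moves. Then (R3) gives
$$[x(v)]_p\ge[x(u)]_p+(p\bmod2),\qquad p=p(v).$$
In particular, the play never reaches a vertex placed at $\top$.

Let $q$ be the highest priority seen infinitely often. By (2), the integer $[x(\cdot)]_q$ is eventually nonincreasing along the play. If $q$ were odd, it would also decrease infinitely often, which is impossible. So Even wins. ∎

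## 4. Running time

For each node $I$, let $H_I$ be the set of arcs whose two ends are currently in $I$. Tokens only move right, so each token enters each node at most once. Likewise, each arc enters each $H_I$ at most once.

**Lemma 5.** *If $I$ does not contain the first leaf, at most $2n(\operatorname{cap}(I)+1)$ arcs ever belong to $H_I$.*

*Proof.* Fix a token $b$. Let $A$ be the set of tokens $a\prec b$ that are ever in $I$ at the same time as $b$. We show that $|A|\le\operatorname{cap}(I)+1$, and may assume $|A|\ge2$.

Consider the moment just before the last member of $A$ enters $I$. The token $b$ has not yet left $I$. It is stable, because the algorithm is moving a token in a lower layer. All other members of $A$ have already entered $I$, and by (R1) none is to the right of $b$. So they and $b$ are all in $I$. By (R4), $|A|-1\le\operatorname{cap}(I)$. Now sum over the $2n$ tokens $b$. ∎

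Only $\ell+h+1\le B$ nodes contain the first leaf, and there are $m\le n^2$ arcs. By Lemma 5 and (1), the total number of insertions into all the sets $H_I$ is therefore $O(n^2B)$, including the initial ones. It remains to implement the algorithm within that bound.

**Maintaining the arcs.** Precompute $T$, the interval of leaves of each node, and the numbers $[t]_p$, in $O(h|T|)$ operations. Store each $H_I$ as doubly linked incidence lists.

When a token moves, delete its arcs from $H_I$ for each node $I$ that it leaves. Then take the nodes $I$ that it enters, from the top down. For each, scan the token's arcs in $H_{\operatorname{parent}(I)}$, and insert into $H_I$ those whose other end is in $I$.

An inserted arc is deleted at most once. It is scanned at most six times, since it has two ends and its node has at most three children. Tokens enter and leave nodes $O(n|T|)$ times in total. All of this costs $O(n^2B)$.

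**Finding unstable tokens.** For each layer, keep a list of the tokens flagged by the following tests.

- (R1) can become true for $b$ only when some $a\prec b$ moves. Since $b$ was stable before that move, this happens exactly when $a$ leaves the leaf $t=x(b)$. We flag $b$ as we delete their arc from $H_t$. The next move of $b$ clears this flag, since no lower token moves in between.
- (R2) is needed only when all middle tokens are stable. Then (R1) gives $x(v')\le x(u)$ for every arc $v'\prec u$. So we flag a bottom token when it is on a leaf $t$ and has no arc in $H_t$.
- (R3) is tested initially and whenever $v$ or $v'$ moves.
- (R4) is tested by counting the arcs $a\prec b$ in each $H_I$, and keeping for each $b$ the number of its counters that exceed capacity.

These tests add constant work per token, per move, and per arc insertion or deletion. Together with Lemma 4, this proves Theorem 2. ∎

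## 5. Proof of Theorem 1

### Three or more priorities

Apply Theorem 2 with $h=\lceil c/2\rceil$. To obtain Odd's strategy, apply it again after swapping the owners and adding 1 to every priority. Even if each operation is charged $O(h)$ for the length of its operands, the time is
$$O\bigl(n^2h(\ell+2)^h\bigr)\le O\bigl(n^2(2\ell+4)^h\bigr).$$
We have $h\le2(c-2)$, and $2\ell+4\le n^{1/6}$ once $n$ exceeds an absolute constant. So the time is
$$O\bigl(n^{2+(c-2)/3}\bigr)=O\bigl(n^{1+(c+1)/3}\bigr),$$
uniformly for $3\le c\le\sqrt n$. This suffices, because $\gamma(d)\ge d/3$ for all $d\ge3$.

### At most two priorities

For $c=1$, Even wins everywhere with any strategy. For $c=2$ we need time $O(n^2)$, which Theorem 2 misses by a logarithm. This case is the earlier result of [4], and we include a short form of its proof.

Call a set $S$ of priority-0 vertices *safe* if each of its Even vertices has a successor in $S$ and each of its Odd vertices has all successors in $S$. While the current graph has a nonempty safe set $S$, delete the set $A$ of vertices from which Even can force a visit to $S$. A backward search with successor counters computes and deletes $A$ in time $O(n|A|)$. Every remaining vertex keeps a successor.

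Even wins on $A$ by moving to $S$ and staying there. Odd can escape only to a set deleted earlier, and so only finitely often. When the loop ends, Even cannot leave the remaining graph. Within it, Odd can force a visit to priority 1 from every vertex, because the vertices from which he cannot do so form a safe set. So Odd wins there, and one more backward search gives his strategy.

To find $S$, let $d(v)$ be the number of Even predecessors of $v$, plus its number of successors if Odd owns $v$. For $r=1,2,4,\dots$, take as candidates the priority-0 vertices with $d(v)\le r$. Find their largest safe subset by repeatedly discarding vertices that violate the definition. Only Even's edges into candidates and Odd's edges out of candidates matter. With these stored in separate lists, the round takes time $O(nr)$.

Stop at the first nonempty result $S$. Either $r=1$, or some $v\in S$ has $d(v)>r/2$. Every vertex counted by $d(v)$ lies in $A$ and is counted at most twice. So $r\le4|A|$, and the search costs $O(n|A|)$. The sets $A$ are disjoint, and the one unsuccessful search, ending when $r\ge2n$, costs $O(n^2)$. The total is $O(n^2)$. ∎

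## Appendix. Streett objectives in graphs

Let $G$ be a directed graph with $k\ge1$ pairs $(L_j,U_j)$ of vertex sets, and put $b=\sum_j(|L_j|+|U_j|)$. Assume that no pair consists of two empty sets. A vertex is *winning* if some infinite path from it satisfies the following for every $j$: if the path visits $L_j$ infinitely often, it visits $U_j$ infinitely often.

Call a vertex set *good* if it induces a strongly connected subgraph with at least one edge, and meets $U_j$ whenever it meets $L_j$. The good sets are exactly the sets of vertices visited infinitely often by such paths. So a vertex is winning exactly when it can reach a good set.

**Theorem 6** ([5]). *The winning vertices can be computed in time $O(n^2+b\log n)$. Given a vertex and a good set that it reaches, a certificate consisting of a path and a closed walk can be output in time $O(m+n\min(n,k))$.*

A randomized near-linear algorithm is also known [3]. The proof below condenses that of [5], which builds on [9, 10]. It uses the fact that strong components can be computed in linear time [16].

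*Proof.* Keep a list of disjoint waiting sets, initially just $V$. Take a waiting set $S$ and repeat these steps until it is empty.

1. While some $v\in S\cap L_j$ has $S\cap U_j=\emptyset$, delete $v$.
2. If $S\ne\emptyset$, find a smallest component $X$ among the source and sink strong components of $G[S]$. If $X=S$, accept it provided it contains an edge. If $X\ne S$, add $X$ to the waiting list. In both cases, remove $X$ from $S$.

Accepted sets are good. Step 1 deletes no vertex of a good subset of $S$, and step 2 neither splits nor discards such a subset. So, when no sets remain, every good set lies in an accepted one. A backward search from the accepted sets gives the winning vertices. We delete edges when their ends are separated or deleted, at total cost $O(n^2)$.

*Cost of step 2.* For $r=1,2,4,\dots$, keep only the first $r$ non-loop outgoing edges of each vertex of $G[S]$. In a sink component of size at most $r$, in either the truncated or the full graph, every vertex has fewer than $r$ such edges and so has lost none. Hence the two graphs have the same sink components of size at most $r$, and we find them in time $O(|S|r)$. Do the same in the reversed graph, and stop at the first $r$ that yields a component. This finds $X$ in time $O(|S||X|)$.

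If $X\ne S$, there are disjoint source and sink components, so $|X|\le|S|/2$. We charge the cost to the $|X|\,|S\setminus X|$ pairs of vertices that have just been separated. If $X=S$, we charge the ordered pairs in $S$, which is never processed again. Each pair is charged at most once, so the total is $O(n^2)$.

*Cost of step 1.* When $S$ is taken from the waiting list, scan its vertices' memberships in the pairs. For each index $j$ encountered, build the counter $|S\cap U_j|$ and the list $S\cap L_j$. Decrement the counters as vertices leave. When a counter starts at or reaches zero, delete the remaining vertices of its list. This work, including clearing the entries afterwards, is linear in the initial size of $S$ plus its number of memberships. Each time a vertex returns to the waiting list, its set has at least halved. The total is $O((n+b)\log n)$.

*Certificates.* Find a path to a vertex $s$ of the good set $C$. Search trees into and out of $s$ in $G[C]$ give, for every $u\in C$, a closed walk through $s$ and $u$ of length less than $2n$. If $k\ge n$, take these walks for all $u\in C$. Otherwise choose one $u$ from each nonempty $U_j\cap C$, in time $O(b)=O(nk)$. Concatenate the walks with one cycle through $s$ in $G[C]$. The result stays in $C$ and meets every $U_j$ that $C$ meets, as required. ∎

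## References

1. M. A. Bender, J. T. Fineman, S. Gilbert and R. E. Tarjan. A new approach to incremental cycle detection and related problems. *ACM Trans. Algorithms* 12(2), 2016. arXiv:1112.0784.
2. C. S. Calude, S. Jain, B. Khoussainov, W. Li and F. Stephan. Deciding parity games in quasipolynomial time. *STOC* 2017.
3. K. Chatterjee, W. Dvořák, M. Henzinger and A. Svozil. Near-linear time algorithms for Streett objectives in graphs and MDPs. *CONCUR* 2019. arXiv:1909.05539.
4. K. Chatterjee and M. Henzinger. Efficient and dynamic algorithms for alternating Büchi games and maximal end-component decomposition. *J. ACM* 61(3), 2014.
5. K. Chatterjee, M. Henzinger and V. Loitzenbauer. Improved algorithms for parity and Streett objectives. *Logical Methods in Computer Science* 13(3:26), 2017. arXiv:1410.0833.
6. C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
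7. E. A. Emerson and C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS* 1991.
8. N. Fijalkow. An optimal value iteration algorithm for parity games. arXiv:1801.09618, 2018.
9. M. Henzinger, V. King and T. Warnow. Constructing a tree from homeomorphic subtrees, with applications to computational evolutionary biology. *Algorithmica* 24, 1999.
10. M. Henzinger and J. A. Telle. Faster algorithms for the nonemptiness of Streett automata and for communication protocol pruning. *SWAT* 1996.
11. M. Jurdziński. Small progress measures for solving parity games. *STACS* 2000.
12. M. Jurdziński and R. Lazić. Succinct progress measures for solving parity games. *LICS* 2017. arXiv:1702.05051.
13. F. Klein. Solving 3-color parity games in $O(n^2)$ time. arXiv:1412.5159, 2014.
14. P. Parys and A. Wiącek. Improved complexity analysis of quasi-polynomial algorithms solving parity games. arXiv:2305.00308, 2023.
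15. S. Schewe. Solving parity games in big steps. *J. Comput. Syst. Sci.* 84, 2017.
16. R. E. Tarjan. Depth-first search and linear graph algorithms. *SIAM J. Comput.* 1(2), 1972.
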